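\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Convex billiards without elliptic periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A closed billiard trajectory is elliptic if all eigenvalues of its linearized return map lie on the unit circle, and hyperbolic if none of them does. Kozlov~\cite{Ko} found strictly convex curves whose trajectories of period two are all hyperbolic. In numerical experiments with such curves, however, an elliptic trajectory of higher period shows up. Dias Carneiro, Oliffson Kamphorst and Pinto de Carvalho~\cite[\S8]{DOP} therefore asked whether every sufficiently differentiable strictly convex curve has one.

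We show that the answer depends on the differentiability. There are $C^2$ curves of positive curvature all of whose closed trajectories are hyperbolic, and there are no such $C^4$ curves. We determine which nondegenerate ovals can be approximated by these $C^2$ examples. We also construct convex billiards without elliptic trajectories in every dimension.

\subsection*{Main results}

A {\bf table} is a compact convex body $K\subset\R^{n+1}$, $n\ge1$, whose boundary is of class $C^2$ and has positive principal curvatures. This is the natural class for the problem, since its billiard maps are of class $C^1$. We keep the origin inside $K$ and measure distances between tables by their radial functions $\rho:S^n\to\R$.

A {\bf closed trajectory} with $N\ge2$ reflections is an $N$-periodic sequence of points $x_j\in\partial K$, with $x_{j+1}\ne x_j$, which is critical for the length $\sum_{j=0}^{N-1}|x_{j+1}-x_j|$. It is {\bf primitive} if $N$ is its least period. Its {\bf index} is the Morse index of the length. Its {\bf multipliers} are the $2n$ eigenvalues of the derivative of the $N$th iterate of the billiard map, and it is {\bf elliptic} if they all have modulus $1$. Thus parabolic trajectories count as elliptic. (Without this convention the disc would be a trivial counterexample.)

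\begin{theorem}\label{thm:main}
Let $K_0\subset\R^{n+1}$ be a table.
\begin{description}
\item[(i)] If every closed trajectory of $K_0$ has index at least $n$, then $K_0$ is a $C^1$-limit of tables which have no elliptic closed trajectory. This applies to the ball. When $n=1$, every closed trajectory of the approximating tables is hyperbolic.
\item[(ii)] If $n=1$ and some closed trajectory of $K_0$ is a strict local minimum of the length, then every table sufficiently $C^1$-close to $K_0$ has an elliptic closed trajectory.
\item[(iii)] If $n=1$ and $\partial K_0$ is of class $C^4$, then for every large $q$ some convex $q$-gon is an elliptic closed trajectory of $K_0$.
\end{description}
\end{theorem}

In particular, suppose that the closed trajectories of a plane table are nondegenerate. Then it is a $C^1$-limit of tables with only hyperbolic closed trajectories if and only if none of them is a local minimum of the length. We do not decide what happens between $C^2$ and $C^4$, nor whether the trajectory in (iii) can be taken non-parabolic when $K_0$ is not a disc. For $n\ge2$ we move some, but not necessarily all, of the multipliers of each trajectory off the circle.

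Convex billiards with hyperbolic dynamics go back to Bunimovich~\cite{Bu}; see Fan--Hasselblatt~\cite{FH} for recent strictly convex ones. That theory deals with billiard maps which have singularities. Bunimovich and Grigo~\cite{BG} showed that elliptic trajectories appear in a large class of $C^2$ smoothings of the stadium. Bessa et al.~\cite{Be} record as open the existence of smooth convex bodies whose trajectories of large period are all stably hyperbolic. For very smooth curves, (iii) is close to what one reads off the normal forms of Lazutkin~\cite{La} and Marvizi--Melrose~\cite{MM}. Its role here is to limit the possible regularity in (i), which is our main result.

The closest earlier results concern flows. The recent paper~\cite{X1} constructs a strictly convex $C^2$ hypersurface in $\R^4$ whose closed characteristics are all hyperbolic, and~\cite{X2} gives examples of this kind on contact and Finsler spheres. Removing stable periodic points by an infinite sequence of perturbations, each of which doubles a period, is an idea of Bowen and Franks~\cite{BF}.

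Billiards present three further difficulties. First, only the curvature at the reflection points can be varied, and it has to stay positive; by (ii), this is a real obstruction. Second, a change of the boundary is felt by every trajectory which hits it, at whatever angle. Third, the estimates must hold for trajectories arbitrarily close to grazing.

To prove (i) we treat the elliptic trajectories in order of their period $N$. If the curvature at the reflection points varies monotonically, Krein's lemma says that each multiplier travels monotonically along the circle. We choose the direction in which the multiplier nearest to $1$ moves away from $1$. Two multipliers then collide and leave the circle after a change of size $O(1/N)$. Because $1$ is never a multiplier on the way, this change can be realized on the boundary so that all new trajectories have period at least $2N$. The changes made at any one boundary point are therefore dominated by a geometric series. The first terms of this series are not small, and for these we keep the curvature positive by means of an index inequality which the new trajectories inherit.

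In \S2 we collect facts about the second variation, and in \S3 we construct the paths of curvatures. Part (i) is proved in \S4, and parts (ii) and (iii) in \S5.

\section{Basic facts}

\subsection{Closed trajectories}

For a closed trajectory we write $\ell_j=|x_{j+1}-x_j|$ and $v_j=(x_{j+1}-x_j)/\ell_j$. Let $T_j$ be the tangent space and $\nu_j$ the inner unit normal at $x_j$. The reflection law reads $v_j-v_{j-1}=2s_j\nu_j$, where $s_j=\langle v_j,\nu_j\rangle>0$. Hence
\begin{equation}\label{eq:s}
s_j+s_{j+1}=\langle v_j,\nu_j-\nu_{j+1}\rangle\le|\nu_j-\nu_{j+1}|.
\end{equation}
Given $G\ge1$, we call the trajectory {\bf $G$-regular} if for all $j$
$$
\ell_j\le G\min(s_j,s_{j+1}),\qquad |\nu_j-\nu_{j+1}|\le G\ell_j .
$$
By (\ref{eq:s}) we then have $s_j,s_{j+1}\le G\ell_j$, and so $\ell_{j\pm1}\le G^2\ell_j$.

\begin{lemma}\label{le:comp}
\begin{description}
\item[(i)] If the principal curvatures of a table lie in $[1/\Lambda,\Lambda]$, its closed trajectories are $2\Lambda$-regular.
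\item[(ii)] Let tables $K_k$ converge in $C^1$ to a table $K$, and let $\gamma_k$ be a closed trajectory of $K_k$ with $N$ reflections. Then a subsequence of the $\gamma_k$ converges to a closed trajectory of $K$.
\end{description}
\end{lemma}

\begin{proof}
(i) We use Blaschke's rolling theorem~\cite[\S3.2]{Sc}. The table lies in each tangent ball of radius $\Lambda$, so $\ell_j\le2\Lambda\min(s_j,s_{j+1})$. It is also the sum of a convex set and a ball of radius $1/\Lambda$. Therefore $\langle x_{j+1}-x_j,\nu_j-\nu_{j+1}\rangle\ge|\nu_j-\nu_{j+1}|^2/\Lambda$, which gives the second inequality.

(ii) We may assume that the reflection points converge, and must show that no chord collapses. If $\ell_j\to0$, then $s_{j+1}\to0$ by (\ref{eq:s}). Since $K$ is strictly convex, this forces $\ell_{j+1}\to0$. Continuing in this way we find that all $s_j\to0$. But a closed polygon has total turning $\sum2\arcsin s_j\ge2\pi$.
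\end{proof}

A primitive trajectory is {\bf ordinary} if its $N$ reflection points are distinct, or if $N=2p$ and, after a shift of the labels, $x_{-j}=x_j$ and $x_0,\dots,x_p$ are distinct. We identify trajectories which differ by a shift or a reversal of the labels.

\begin{theorem}[Stojanov~\cite{St}, Petkov--Stojanov~\cite{PS}]\label{thm:gen}
For a $C^\infty$-residual set of smooth tables, every primitive closed trajectory is ordinary, different primitive closed trajectories have no common reflection point, and no multiplier is a root of unity.
\end{theorem}

We call these tables {\bf generic}. They are $C^2$-dense among all tables. By Lemma~\ref{le:comp}(ii), a generic table has finitely many closed trajectories with a given number of reflections.

\subsection{The second variation}

Fix a closed trajectory $\gamma$ with $N$ reflections. A {\bf curvature} $\ka$ along $\gamma$ assigns to each distinct reflection point $y$ a symmetric operator $\ka_y$ on its tangent space. We write $\ka_j=\ka_{x_j}$. Inequalities between curvatures are understood at every point, $\|\ka\|=\max_y\|\ka_y\|$, and $I$ denotes the identity. The shape operators of the table form one such curvature, $\ka^0>0$.

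Let $P_j$ be the orthogonal projection onto $v_j^\perp$. It maps both $T_j$ and $T_{j+1}$ isomorphically onto $v_j^\perp$, and
\begin{equation}\label{eq:P}
|P_{j-1}\xi|=|P_j\xi|\ge s_j|\xi|,\qquad \xi\in T_j .
\end{equation}
The Hessian of the length is the form $Q_{\ka^0}$, where
\begin{equation}\label{eq:Q}
Q_\ka(\xi)=\sum_{j=0}^{N-1}\frac{|P_j(\xi_{j+1}-\xi_j)|^2}{\ell_j}-W_\ka(\xi),
\qquad
W_\ka(\xi)=\sum_{j=0}^{N-1}2s_j\langle\ka_j\xi_j,\xi_j\rangle .
\end{equation}
A field $\xi_j\in T_j$ is {\bf parallel} if $P_j\xi_{j+1}=P_j\xi_j$ for all $j$. By (\ref{eq:P}), $|P_j\xi_j|$ is then constant.

For $|z|=1$, formula (\ref{eq:Q}) defines a Hermitian form on the complex fields with $\xi_{j+N}=z\xi_j$. Let $A_\ka(z)$ be its matrix in the coordinates $\xi_0,\dots,\xi_{N-1}$. Its kernel consists of those fields which solve the Jacobi equation
\begin{equation}\label{eq:jac}
B_j\xi_{j+1}+D_j\xi_j+B_{j-1}^T\xi_{j-1}=0 .
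\end{equation}
Here $D_j$ is real symmetric, and $B_j:T_{j+1}\to T_j$ is the invertible operator with $\langle B_j\eta,\xi\rangle=-\langle P_j\eta,P_j\xi\rangle/\ell_j$.

The shift by $N$ acts on the $2n$-dimensional space of all solutions of (\ref{eq:jac}) as a symplectic map $M_\ka$. For $\ka=\ka^0$ this is the linearized return map. We call the eigenvalues of $M_\ka$ the multipliers of $\ka$, and say that $\ka$ is elliptic if they have modulus $1$. The non-elliptic curvatures form an open set.

We use two standard facts. The entries of $A_\ka(z)$ are Laurent polynomials in $z$, and Hill's formula~\cite[Theorem 2.2]{BT} states that
$$
\det A_\ka(z)={\rm const}\cdot z^{-n}\det(M_\ka-z)
$$
with a nonzero constant. Further, as in Bott~\cite{Bo}, the Fourier decomposition of $mN$-periodic fields shows that the form (\ref{eq:Q}) of the $m$-fold iterate $\gamma^m$ has index
\begin{equation}\label{eq:bott}
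i_m(\ka)=\sum_{z^m=1}{\rm index}\,A_\ka(z).
\end{equation}
This number is nondecreasing and lower semicontinuous in $\ka$.

\begin{lemma}\label{le:growth}
If all closed trajectories of a table $K_0$ have index at least $n$, there is $c>0$ such that, for every $N$, those with $N$ reflections have index at least $n-1+cN$.
\end{lemma}

\begin{proof}
We claim that, for some $L_0$, every block of $L_0$ consecutive reflections supports a field on which the Hessian is negative.

Suppose that $s_j$ is small, and let $e\in T_j$ be the unit vector along the tangential part of $v_j$. Put $k=\langle\ka^0_je,e\rangle$. Then $\ell_{j-1}$ and $\ell_j$ both equal $(2s_j/k)(1+o(1))$, uniformly as $s_j\to0$. The field which equals $e$ at $j$ and vanishes elsewhere gives
$$
Q_{\ka^0}=s_j^2(1/\ell_{j-1}+1/\ell_j)-2s_jk=-s_jk(1+o(1)),
$$
which is negative when $s_j$ is less than some $s_*>0$.

If instead $s_j\ge s_*$ for $1\le j\le L_0$, then $\ell_0,\dots,\ell_{L_0}$ are bounded below by Lemma~\ref{le:comp}(i). Multiply a parallel field with $|P_j\xi_j|=1$ by $\min(j,L_0+1-j)$. The first sum in (\ref{eq:Q}) is $O(L_0)$, while the second is at least a constant times $L_0^3$. This proves the claim.

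Fields on blocks separated by one reflection are orthogonal for the Hessian. So the index is at least $\max(n,\lfloor N/(L_0+1)\rfloor)$, and the lemma follows.
\end{proof}

The unit ball satisfies this hypothesis. Indeed, each trajectory lies in a plane through the centre, with all $s_j=s$ and $\ell_j=2s$. On variations in this plane the Hessian is $-\frac s2\sum(\xi_{j+1}-\xi_j)^2$, where $\xi_j$ is the change of the polar angle. It is also negative on constant fields orthogonal to the plane. Hence the index is at least $(N-1)+(n-1)\ge n$.

In the opposite direction, nearly flat mirrors give a small index.

\begin{lemma}\label{le:flat}
Let $\gamma$ be $G$-regular, let $L$ be a positive integer, and let $0<\eps<1/(2L^2G^{2L})$. Then, for $|z|=1$, the matrix $A_{\eps I}(z)$ has fewer than $n+nN/L$ nonpositive eigenvalues.
\end{lemma}

\begin{proof}
The fields which vanish at the multiples of $L$ in $[0,N)$ form a subspace of codimension $n\lceil N/L\rceil<n+nN/L$. It suffices to show that $Q_{\eps I}$ is positive definite there.

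Consider a stretch of at most $L$ chords between two successive prescribed zeros. Put $y_j=|P_j\xi_j|$, and let $y$ be the largest $y_j$ on the stretch. By (\ref{eq:P}) and the Cauchy--Schwarz inequality, the stretch contributes at least
$$
\sum\frac{(y_{j+1}-y_j)^2}{\ell_j}-2\eps\sum\frac{y_k^2}{s_k}
\;\ge\; y^2\Big(\frac1{\sum\ell_j}-2\eps\sum\frac1{s_k}\Big).
$$
Each sum has at most $L$ terms, and $\ell_j/s_k\le G^{2L}$. So the bracket is positive.
\end{proof}

\subsection{The Krein form}

For a complex solution $\xi$ of (\ref{eq:jac}) put
$$
\beta(\xi)=-2\,{\rm Im}\,\langle B_j\xi_{j+1},\xi_j\rangle .
$$
Pairing (\ref{eq:jac}) with $\xi_j$ and taking imaginary parts shows that this is independent of $j$. Thus $\beta$ is an $M_\ka$-invariant Hermitian form, and eigenvectors for different multipliers on the circle are $\beta$-orthogonal.

By a {\bf monotone path} we mean a line $\ka_t=\ka+t\dot\ka$ with $\dot\ka>0$ or $\dot\ka<0$. The following is the discrete form of classical results of Krein and Krein--Lyubarskii; see~\cite{YS}.

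\begin{lemma}\label{le:krein}
Let $\ka_t$ be monotone, and suppose that the kernel of $A_{\ka_{t_0}}(e^{i\ph_0})$ is spanned by a single nonzero field $\xi$.
\begin{description}
\item[(i)] If the multiplier $e^{i\ph_0}$ is simple, then $\beta(\xi)\ne0$. The multiplier stays on the circle for $t$ near $t_0$, and its argument has derivative $W_{\dot\ka}(\xi)/\beta(\xi)$ at $t_0$.
\item[(ii)] If it is multiple, then $\ka_t$ is non-elliptic for all $t$ close to $t_0$ on at least one side of $t_0$.
\end{description}
\end{lemma}

\begin{proof}
Normalize $\xi$ to have length $1$. Near $(\ph_0,t_0)$, with $\ph$ complex, the matrix $A_{\ka_t}(e^{i\ph})$ has a simple eigenvalue $\mu(\ph,t)$ close to $0$. It is analytic, and real for real $\ph$. The only term of the form (\ref{eq:Q}) which depends on $\ph$ is $2\,{\rm Re}\,(e^{i\ph}\langle B_{N-1}\xi_0,\xi_{N-1}\rangle)$. Hence at $(\ph_0,t_0)$
\begin{equation}\label{eq:mu}
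\partial_\ph\mu=\beta(\xi),\qquad \partial_t\mu=-W_{\dot\ka}(\xi)\ne0 .
\end{equation}
By Hill's formula the nearby multipliers correspond, with multiplicity, to the zeros of $\mu(\cdot,t)$. This gives (i).

If the multiplicity is $k\ge2$, the equation $\mu=0$ reads $t-t_0=a(\ph-\ph_0)^k+\cdots$ with $a$ real and nonzero. It has non-real solutions when $(t-t_0)/a$ is small and negative.
\end{proof}

\section{Multipliers and monotone paths}

In this section $\gamma$ is an ordinary primitive $G$-regular trajectory with $N$ reflections. We say that a curvature is {\bf simple} if its $2n$ multipliers are distinct and lie on the circle. Since the spectrum of $M_\ka$ is invariant under $z\mapsto1/\bar z$, this is an open condition. It excludes the multipliers $\pm1$, which have even multiplicity.

\subsection{Generic paths}

For positive paths in the symplectic group, Lalonde and McDuff~\cite{LM} use general position to ensure that eigenvalues collide only in non-diagonalizable matrices, where a positive path coming from the elliptic region must leave it. We need the same general position inside the much smaller family of curvatures.

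\begin{lemma}\label{le:codim}
Let $\Sigma$ be the set of curvatures $\ka$ such that $\dim\ker A_\ka(z)\ge2$ for some $z\ne1$ on the circle. Then $\Sigma$ is semialgebraic of codimension at least $2$.
\end{lemma}

\begin{proof}
If the reflection points are distinct put $p=1$. Otherwise put $p=N/2$, with labels such that $x_{-j}=x_j$. In both cases $x_0$ and $x_p$ are different points, each visited once in a period.

Observe that a field $\xi\in\ker A_\ka(z)$, with $z\ne1$ and $\xi_0=\xi_p=0$, is zero. In the first case it vanishes at two consecutive reflections. In the second, $B_{-1}^T=B_0$, so (\ref{eq:jac}) gives $\xi_{-1}=-\xi_1$, and hence $\xi_{-j}=-\xi_j$ for all $j$. Likewise $\xi_{p-j}=-\xi_{p+j}$. So $\xi$ is $N$-periodic, and $z\ne1$ forces $\xi=0$.

The pairs $(\ka,e^{i\ph})$ in the definition of $\Sigma$ form a semialgebraic set. Split it into finitely many smooth strata on which the dimension of $E=\ker A_\ka(e^{i\ph})$ is constant. The derivative of $A$ along a stratum vanishes as a form on $E$. So each tangent vector $(\dot\ka,\dot\ph)$ satisfies
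\begin{equation}\label{eq:tan}
W_{\dot\ka}|_E=\dot\ph\,\beta|_E .
\end{equation}
It is enough to show that this imposes two independent linear conditions on $\dot\ka$.

Suppose first that one of the maps $\xi\mapsto\xi_0$, $\xi\mapsto\xi_p$ has rank at least $2$ on $E$, say the first. There are real vectors $u,u'$ for which $f=\langle\xi_0,u\rangle$ and $g=\langle\xi_0,u'\rangle$ are independent functionals on $E$. Taking $\dot\ka$ supported at $x_0$, we obtain as $W_{\dot\ka}|_E$ the three independent forms $|f|^2$, $|g|^2$ and ${\rm Re}\,f\bar g$. Thus (\ref{eq:tan}) gives at least two conditions.

Otherwise $E$ contains nonzero fields $\xi,\zeta$ with $\xi_0=0$ and $\zeta_p=0$. Then $\beta(\xi)=\beta(\zeta)=0$, so $W_{\dot\ka}(\xi)=W_{\dot\ka}(\zeta)=0$. By the observation above, $\xi_p\ne0$ and $\zeta_0\ne0$. Testing with $\dot\ka$ supported at $x_p$ or at $x_0$ shows that these two conditions are independent.
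\end{proof}

\subsection{Leaving the circle}

The next estimate involves no bound on $M_\ka$ or on its eigenvectors, and is uniform up to grazing.

\begin{lemma}\label{le:speed}
If $\ka+tI$ is simple for all $t$ in an interval, the length of this interval is at most $8\pi nG^3/N$.
\end{lemma}

\begin{proof}
We first show that the least singular value of $B_j$ is at most $4G^2\ell_j$. If $s_j>1/2$, then $\ell_j>1/(2G)$ and $\|B_j\|\le1/\ell_j\le4G^2\ell_j$. If $s_j\le1/2$, the vector $e=v_j-s_j\nu_j\in T_j$ has length at least $1/2$, and $P_je=-s_j(\nu_j-s_jv_j)$. For a unit vector $\eta\in T_{j+1}$ we get
$$
|\langle B_j\eta,e\rangle|\le s_j(|\nu_j-\nu_{j+1}|+s_j)/\ell_j\le2G^2\ell_j ,
$$
as required.

Now let $\xi^1,\dots,\xi^{2n}$ be eigenvectors for a simple curvature, scaled so that $\beta(\xi^a)=\pm1$. Put $m_j=\sum_a|\xi^a_j|^2$, which is $N$-periodic in $j$. In the coordinates $(\xi_j,\xi_{j+1})$ the form $\beta$ has the matrix
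$$
H=\begin{pmatrix}0&iB_j\\-iB_j^T&0\end{pmatrix}.
$$
If $X$ has the $\xi^a$ as columns, then $X^*HX=\Delta$ is diagonal with entries $\pm1$. Thus $H^{-1}=X\Delta X^*$, and
$$
m_j+m_{j+1}\ge\|H^{-1}\|\ge\frac1{4G^2\ell_j}.
$$
By Lemma~\ref{le:krein}(i), the angular speeds of the $2n$ multipliers add up to
$$
\sum_aW_I(\xi^a)=\sum_{j=0}^{N-1}(s_jm_j+s_{j+1}m_{j+1})
\ge\sum_{j=0}^{N-1}\frac{\ell_j}G(m_j+m_{j+1})\ge\frac N{4G^3}.
$$
Half of this comes from the $n$ multipliers with argument in $(0,\pi)$. Each of them moves monotonically and remains in that interval.
\end{proof}

Put $C(G)=26nG^3$; note that $26>8\pi$. A path of curvatures $\ka(\tau)$, $0\le\tau\le1$, will be called an {\bf exit path} if $\ka(0)=\ka^0$, the curvature $\ka(1)$ is non-elliptic, and $A_{\ka(\tau)}(1)$ is invertible for all $\tau$.

\begin{prop}\label{prop:exit}
Suppose that $A_{\ka^0}(1)$ is invertible.
\begin{description}
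\item[(i)] There is an exit path with $\|\ka(\tau)-\ka^0\|<C(G)/N$.
\item[(ii)] Let $c>0$, let $L\ge n/c$ and $m_0\ge1$ be integers, and let $0<\eps<1/(2L^2G^{2L})$. Suppose that $\ka=\ka^0$ satisfies
\begin{equation}\label{eq:inv}
\ka>\eps I,\qquad i_m(\ka)\ge n-1+cmN\quad\mbox{for }1\le m\le m_0 .
\end{equation}
Then there are an exit path and a curvature $\ka^-$ satisfying {\rm(\ref{eq:inv})} such that
$$
\ka^-\le\ka(\tau)<\ka^0+\frac{C(G)}N\,I\quad\mbox{for all }\tau.
$$
\end{description}
\end{prop}

\begin{proof}
Take a very small ball about $\ka^0$ on which $A_\ka(1)$ is invertible and, in case (ii), (\ref{eq:inv}) holds. Let $O$ be the open set of $\ka<\ka^0$ in this ball. If $O$ contains a non-elliptic curvature, we use the segment leading to it and let $\ka^-$ be its endpoint.

So assume that all of $O$ is elliptic. By Lemma~\ref{le:codim} we can choose $\ka'\in O$ so that the line $\ka'+tI$ misses $\Sigma$. In case (ii) we also arrange that $\ka'-t(\ka'-\eps I)\notin\Sigma$ for $t<1$. By Lemma~\ref{le:krein}(ii), $\ka'$ is simple. Our path begins with the segment from $\ka^0$ to $\ka'$.

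Let $\ph_1\in(0,\pi)$ be the least positive argument of a multiplier of $\ka'$, and let $\xi$ be its eigenvector. We continue along $\ka_t=\ka'+t\dot\ka$, $t\ge0$, where
$$
\dot\ka=\begin{cases}
I&\mbox{if }\beta(\xi)>0,\\
-I&\mbox{if }\beta(\xi)<0,\mbox{ in case (i)},\\
-(\ka'-\eps I)&\mbox{if }\beta(\xi)<0,\mbox{ in case (ii)}.
\end{cases}
$$
Let $[0,T)$ be the maximal interval on which $\ka_t$ is simple. On it the multipliers keep their order, and $\beta$ keeps its sign on each eigenvector. By Lemma~\ref{le:krein}(i), $\ph_1(t)$ increases. Therefore $1$ is not a multiplier for any $t$ in the closure of $[0,T)$.

Suppose that $T<\infty$ and $\ka_T\notin\Sigma$. Then $\ka_T$ is elliptic and has a multiple multiplier, different from $1$, with a one-dimensional eigenspace. Since $\ka_t$ is elliptic before $T$, Lemma~\ref{le:krein}(ii) shows that it is non-elliptic just after $T$. Stopping there, we obtain an exit path.

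When $\dot\ka=\pm I$, Lemma~\ref{le:speed} gives $T\le8\pi nG^3/N$. This proves (i). It also proves (ii) when $\beta(\xi)>0$, with $\ka^-=\ka'$.

It remains to treat the third choice of $\dot\ka$. Let $r=i_1(\ka^0)$, so that $r-n+1\ge cN>0$. Denote the eigenvalues of $A_{\ka_t}(e^{i\ph})$ by $\la_1\le\la_2\le\cdots$; they are even functions of $\ph$. For $t<T$ and $0\le\ph<\ph_1(t)$, this matrix is invertible of index $r$. By (\ref{eq:mu}), the eigenvalue which vanishes at $\ph_1(t)$ is decreasing there. Hence
\begin{equation}\label{eq:branch}
\la_{r+1}=0\quad\mbox{at }\ph=\ph_1(t),
\end{equation}
and by continuity this holds on the closure of $[0,T)$.

If $T\ge1$, then some $A_{\eps I}(z)$ would have at least $r+1\ge n+cN\ge n+nN/L$ nonpositive eigenvalues. This contradicts Lemma~\ref{le:flat}. So $T<1$ and $\ka_T\notin\Sigma$, and we obtain a decreasing exit path. Let $\ka^->\eps I$ be its endpoint.

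We claim that at $t=T$ we have $\la_{r-n+1}<0$ for all $\ph$. If not, each of $\la_{r-n+1},\dots,\la_r$, being negative at $\ph=0$, vanishes somewhere in $(0,\pi]$. So does $\la_{r+1}$, by (\ref{eq:branch}). These $n+1$ zeros are distinct because $\ka_T\notin\Sigma$. With their conjugates they give at least $2n+1$ multipliers, which is impossible.

If we stop close enough to $T$, the claim persists at $\ka^-$. So $A_{\ka^-}(z)$ has index at least $r-n+1$ on the whole circle, and index $r$ at $z=1$. By (\ref{eq:bott}),
$$
i_m(\ka^-)\ge r+(m-1)(r-n+1)=n-1+m(r-n+1)\ge n-1+cmN .
$$
\end{proof}

\section{Proof of the main result}

\subsection{Realizing an exit path}

Let $K$ be a generic table and $\gamma$ a primitive closed trajectory with $N$ reflections. Let $\ka(\tau)>0$ be an exit path for $\gamma$. The paths of Proposition~\ref{prop:exit} are piecewise linear, so we may reparametrize and assume that $\ka(\tau)$ is smooth on $\R$ and constant for $\tau\le0$ and for $\tau\ge1$.

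We run through the path slowly as a reflection point is approached, a device familiar from the isotopic Franks lemma~\cite{Go}. Near each reflection point $y$, write $\partial K$ as the graph of a function $f_y(u)$ over the tangent space, with height measured along the inner normal. For small $\delta>0$ add to $f_y$ the function
$$
h_y(u)=\tfrac12\langle(\ka_y(\tau)-\ka^0_y)u,u\rangle,
\qquad\mbox{where }\tau=\delta\log(\delta/|u|).
$$
It is smooth, quadratic near $0$, and zero for $|u|\ge\delta$. Since $|\nabla\tau|=\delta/|u|$ and $D^2\tau=O(\delta/|u|^2)$,
\begin{equation}\label{eq:h}
\nabla h_y=(\ka_y(\tau)-\ka^0_y)u+O(\delta|u|),\qquad
D^2h_y=\ka_y(\tau)-\ka^0_y+O(\delta).
\end{equation}
Thus the shape operator on the patch $|u|\le\delta$ becomes $\ka_y(\tau)+O(\delta)$, which is positive. We obtain smooth tables $K^\delta$ which tend to $K$ in $C^1$. The trajectory $\gamma$ survives in $K^\delta$ with curvature $\ka(1)$, and so is not elliptic there.

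\begin{lemma}\label{le:real}
Fix $k$. For all small $\delta$, every closed trajectory $\gamma'$ of $K^\delta$ with $k$ reflections which meets one of the closed patches has the following properties.
\begin{description}
\item[(i)] $k=mN$ for an integer $m$, and $\gamma'$ tends to $\gamma^m$ as $\delta\to0$.
\item[(ii)] If $\ka(\tau)\ge\ka^-$ for all $\tau$, the index of $\gamma'$ is at least $i_m(\ka^-)$.
\item[(iii)] If $k=N$, then $\gamma'=\gamma$.
\end{description}
\end{lemma}

\begin{proof}
Consider a sequence of such trajectories with $\delta\to0$. By Lemma~\ref{le:comp}(ii), a subsequence tends to a closed trajectory of $K$ which shares a reflection point with $\gamma$. As $K$ is generic, the limit is an iterate of $\gamma$. This proves (i). The shape operators along $\gamma'$ are at least $\ka^--o(1)$, and the other data in (\ref{eq:Q}) converge, so (ii) follows.

For (iii), suppose that along a sequence the reflection points of $\gamma'$ have coordinates $u=(u_0,\dots,u_{N-1})\ne0$, with $u\to0$. Let ${\cal L}(u,w)$ be the length of the polygon with vertices $x_j+u_j+(f_{x_j}(u_j)+w_j)\nu_j$. Then
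$$
\partial_u{\cal L}=A_{\ka^0}(1)u+O(|u|^2+|w|),\qquad
\partial_{w_j}{\cal L}=-2s_j+O(|u|+|w|).
$$
Put $w_j=h_{x_j}(u_j)=O(|u|^2)$ and $\tau_j=\delta\log(\delta/|u_j|)$. By (\ref{eq:h}), the equations for a critical point are
$$
(A_{\ka^0}(1)u)_j-2s_j(\ka_j(\tau_j)-\ka^0_j)u_j=O(\delta|u|+|u|^2).
$$
Pass to a subsequence along which $u/|u|\to\xi$ and $\ka(\delta\log(\delta/|u|))\to\ka(\tau_*)$. If $\xi_j\ne0$, then $\tau_j-\delta\log(\delta/|u|)=\delta\log(|u|/|u_j|)\to0$. If $\xi_j=0$, the value of $\tau_j$ does not matter in the limit. Dividing by $|u|$ we get $A_{\ka(\tau_*)}(1)\xi=0$ with $\xi\ne0$. This contradicts the definition of an exit path.
\end{proof}

The construction can be applied to finitely many primitive trajectories at once. Their patches are disjoint, and by the proof of (i) a trajectory with $k$ reflections meets the patches of at most one of them.

\subsection{The induction}

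We now prove Theorem~\ref{thm:main}(i). Thus we are given a table $K_0$ all of whose closed trajectories have index at least $n$, and we must find a $C^1$-close table with no elliptic closed trajectory.

For a table with radial function $\rho$ and for $\omega\in S^n$, let $S(\omega)$ be the shape operator at the point $\rho(\omega)\omega$. We regard it as a symmetric matrix on $\R^{n+1}$ which kills the normal.

\medskip\noindent
{\bf The constants.} Take $c$ from Lemma~\ref{le:growth} and an integer $L\ge n/c$. Let the principal curvatures of $K_0$ lie in $(1/\Lambda_0,\Lambda_0)$, and put $G=3\Lambda_0$. Choose successively $\eps$, $\Lambda$ and an integer $N_0$ with
$$
0<\eps<\min\Big(\frac1{\Lambda_0},\frac1{2L^2G^{2L}}\Big),\quad
\Lambda=\max\Big(\frac2\eps,\,\Lambda_0+C(G)+1\Big),\quad
N_0>\frac{8C(2\Lambda)}\eps .
$$
By Lemma~\ref{le:comp} there is $\eta_1\in(0,\eps/4)$, as small as we please, with the following property. In every table within $\eta_1$ of $K_0$ in $C^1$, the closed trajectories with at most $N_0$ reflections are $G$-regular.

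Call a table {\bf good} if its principal curvatures exceed $\eps$ and each closed trajectory with $k\le N_0$ reflections has index at least $n-1+ck$. The table $K_0$ is good, and by Lemma~\ref{le:comp}(ii) this condition is $C^2$-open.

\medskip\noindent
{\bf The inductive conditions.} Put $K_1=K_0$. For $N\ge2$ we construct a generic table $K_N'$, an open set $U_N\subset S^n$, a smooth table $K_N$ whose radial function agrees with that of $K_N'$ outside $U_N$, and a number $0<\eta_N\le\eta_{N-1}$. They will satisfy the following conditions.

\begin{description}
\item[(a)] Each of $\|\rho_N'-\rho_{N-1}\|_{C^1}$, $\sup\|S_N'-S_{N-1}\|$ and $\|\rho_N-\rho_N'\|_{C^1}$ is at most $2^{-N}\eta_{N-1}$.
\item[(b)] $U_N\cap U_M=\emptyset$ whenever $2\le M<N<2M$.
\item[(c)] If $N\le N_0$, then $K_N$ is good, and on $U_N$ its largest principal curvature exceeds that of $K_N'$ by less than $C(G)/N$. If $N>N_0$, then $\|S_N-S_N'\|<C(2\Lambda)/N$ on $U_N$.
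\item[(d)] In any table within $\eta_N$ of $K_N$ in $C^1$, a closed trajectory with fewer than $2N$ reflections, one of which lies over $\overline{U_N}$, has exactly $N$ reflections.
\item[(e)] In any such table, a closed trajectory with at most $N$ reflections is non-elliptic, provided that $\|S-S_N\|\le\eta_N$ in the directions of its reflection points.
\end{description}

These conditions have two consequences. First, by (a), all tables constructed after $K_M$ are within $\eta_M$ of it in $C^1$. Second, by (b), the successive indices $N$ with $\omega\in U_N$ at least double. Hence for every $\omega$ and $N_1$
\begin{equation}\label{eq:sum}
\sum_{N\ge N_1,\ \omega\in U_N}\frac1N\le\frac2{N_1}.
\end{equation}
So the changes from $K_N'$ to $K_N$ with $N\le N_0$ raise the largest principal curvature by at most $C(G)$ in total. Those with $N>N_0$ alter $S$ by less than $\eps/4$ in total. The passages from $K_{N-1}$ to $K_N'$ also alter it by less than $\eps/4$ in total. Since the tables up to $K_{N_0}$ are good, all tables in the construction have principal curvatures in $[\eps/2,\Lambda]\subset[1/\Lambda,\Lambda]$.

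\medskip\noindent
{\bf The inductive step.} Choose a generic table $K_N'$ so $C^2$-close to $K_{N-1}$ that the first two bounds in (a) hold, and so that $K_N'$ is good if $N\le N_0$. By (e) at the previous step, it has no elliptic closed trajectory with fewer than $N$ reflections. Hence its finitely many elliptic closed trajectories with $N$ reflections are primitive. By (d), none of them has a reflection over $\overline{U_M}$ with $M<N<2M$.

For each of them we choose an exit path. If $N\le N_0$, the trajectory is $G$-regular, and we use Proposition~\ref{prop:exit}(ii) with $m_0=\lfloor N_0/N\rfloor$. If $N>N_0$, it is $2\Lambda$-regular, and we use Proposition~\ref{prop:exit}(i). This path stays positive because $C(2\Lambda)/N<\eps/8$.

Realize all these paths as in \S4.1. Let $K_N$ be the resulting table, and $U_N$ the radial projection of the open patches. If there is no trajectory to treat, then $K_N=K_N'$ and $U_N$ is empty.

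For small $\delta$, conditions (a) and (b) and the curvature bounds in (c) are clear. A closed trajectory of $K_N$ which avoids the patches is a closed trajectory of $K_N'$ with the same Hessian and multipliers. One which meets them is governed by Lemma~\ref{le:real}. Thus for $N\le N_0$, part (ii) of that lemma and (\ref{eq:inv}) show that $K_N$ is good.

By parts (i) and (iii), the only closed trajectories with fewer than $2N$ reflections which meet the closed patches are the treated trajectories themselves. These are no longer elliptic. So the conclusions of (d) and (e) hold for the table $K_N$ itself. By Lemma~\ref{le:comp}(ii) and the continuity of multipliers, (d) and (e) then hold for some $\eta_N>0$. This completes the step.

\medskip\noindent
{\bf The limit.} By (a), the $\rho_N$ converge in $C^1$. By (a), (c) and (\ref{eq:sum}), for $N\ge N_0$ all later shape operators differ from $S_N$ by at most $2^{-N}\eta_1+2C(2\Lambda)/N$. So the $S_N$ converge uniformly. The Hessian of $\rho$ is a continuous function of $\rho$, $d\rho$ and $S$, and therefore the $\rho_N$ converge in $C^2$. The limit is a table $K$ with principal curvatures at least $\eps/2$. It lies within $\eta_N$ of $K_N$ in $C^1$ for every $N\ge1$, and in particular within $\eta_1$ of $K_0$.

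Let $\gamma$ be a closed trajectory of $K$ with $N$ reflections. For $M>N$, condition (d) shows that $\gamma$ has no reflection over $\overline{U_M}$. In the directions of its reflection points we thus have
$$
\|S-S_N\|\le\sum_{M>N}\|S_M'-S_{M-1}\|\le\eta_N .
$$
By (e), $\gamma$ is not elliptic. When $n=1$ its two multipliers are reciprocal, so it is hyperbolic. \qed

\section{Obstructions in the plane}

Let $n=1$. Both remaining parts of Theorem~\ref{thm:main} rest on one remark. If $A_{\ka^0}(z)$ is singular for some $z$ on the circle, then $z$ is a multiplier, and the trajectory is elliptic.

\subsection{Local minima}

We prove (ii). A strict local minimum of the length gives a nearby local minimum on every table close enough to $K_0$. For this trajectory $A_{\ka^0}(1)\ge0$. A nonzero parallel field satisfies $\xi_{j+N}=z\xi_j$ with $z=\pm1$, and on it $Q_{\ka^0}=-W_{\ka^0}<0$. So the least eigenvalue of $A_{\ka^0}(z)$ vanishes somewhere on the circle. \qed

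\medskip
Such tables $K_0$ exist. Take one which touches the sides of an acute triangle at the feet of the altitudes and has very small curvature there. The feet form a closed trajectory. With $y_j=s_j\xi_j$, its Hessian is close to the positive definite form $\sum_{j=0}^2(y_j+y_{j+1})^2/\ell_j$.

\subsection{Curves of class $C^4$}

We prove (iii). For each $q\ge3$ there is a closed trajectory which is a convex $q$-gon and whose Hessian is not negative definite. This is Birkhoff's theorem (\cite{Bi}; see also~\cite{KT}): one takes the inscribed convex $q$-gon of greatest perimeter if it is degenerate, and the minimax $q$-gon otherwise. It therefore suffices to show that, for large $q$, the matrix $A_{\ka^0}(-1)$ is negative definite for every closed trajectory which is a convex $q$-gon.

Let $R$ be the radius of curvature. It is a $C^2$ function of the arc length $x$, and primes denote derivatives in $x$. Let $\theta_j$ be the angle between the oriented tangent at $x_j$ and the outgoing chord, so that $\sum\theta_j=\pi$. Let $\sigma_j$ be the length of the arc from $x_j$ to $x_{j+1}$. Along this arc, the angle $\psi$ from the chord to the tangent runs from $-\theta_j$ to $\theta_{j+1}$, and $dx=R\,d\psi$.

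Expanding the identity $\int R\sin\psi\,d\psi=0$ for small $\theta_j$ gives Lazutkin's relations~\cite{La}
$$
\theta_{j+1}=\theta_j-\tfrac23R_j'\theta_j^2+O(\theta_j^3),\qquad
\sigma_j=2R_j\theta_j+O(\theta_j^2).
$$
Thus $\log(\theta_jR_j^{1/3})$ changes by $O(\theta_j^2)$ at each step. Starting from an angle which is at most $\pi/q$, we see by induction that all $\theta_j=O(1/q)$. It follows that, uniformly in $j$,
\begin{equation}\label{eq:laz}
\sigma_j=aR_j^{2/3}(1+o(1))
\end{equation}
for some $a>0$ which tends to $0$ as $q\to\infty$.

Put $d_j=R_j\sin\theta_j$ and $b_j=d_j+d_{j+1}$. Let $y=\int\sin\psi\,dx\le0$ be the signed distance from the chord. As in Wojtkowski~\cite{Wo}, two integrations by parts in $\ell_j=\int R\cos\psi\,d\psi$ give
\begin{equation}\label{eq:woj}
\ell_j-b_j=\int R''y\,dx=-\frac{R_j''}{12R_j}\sigma_j^3+o(\sigma_j^3).
\end{equation}

Write $\xi_j$ as $R_ju_j$ times the oriented unit tangent, with $u_j$ real and $u_{j+q}=-u_j$. Then (\ref{eq:Q}) becomes
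\begin{align*}
-Q_{\ka^0}&=\sum\Big(d_ju_j^2+d_{j+1}u_{j+1}^2-\frac{(d_ju_j+d_{j+1}u_{j+1})^2}{\ell_j}\Big)\\
&=\sum\Big(\frac{d_jd_{j+1}}{b_j}(u_{j+1}-u_j)^2+\frac{b_j}{\ell_j}(\ell_j-b_j)\bar u_j^2\Big),
\end{align*}
where $\bar u_j=(d_ju_j+d_{j+1}u_{j+1})/b_j$.

Let $u(x)$ be the antiperiodic piecewise linear function with the values $u_j$ at the reflection points. Both $d_j$ and $d_{j+1}$ equal $\frac12\sigma_j(1+o(1))$. Moreover $|u-\bar u_j|\le\sigma_j^{1/2}\|u\|_{H^1}$ on the $j$th arc. So (\ref{eq:laz}) and (\ref{eq:woj}) yield
$$
-\frac4{a^2}\,Q_{\ka^0}=\int_{\partial K_0}\Big(R^{4/3}u'^2-\tfrac13R^{1/3}R''u^2\Big)dx+o(1)\|u\|_{H^1}^2 .
$$
With $w=R^{1/3}u$, the integrand equals
$$
R^{2/3}w'^2-\big(\tfrac13R^{-1/3}R'w^2\big)'.
$$
The integral is therefore $\int R^{2/3}w'^2\,dx$. Since $w$ is antiperiodic, this is at least a fixed positive multiple of $\|u\|_{H^1}^2$. Hence $A_{\ka^0}(-1)$ is negative definite for large $q$. \qed

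\end{document}
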